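\documentclass[preprintnumbers,nofootinbib]{revtex4}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{result}{Result}
\newcommand{\HC}{H_{\mathrm{C}}}
\newcommand{\HA}{H_{\mathrm{A}}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle_{N}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\Large Nonlinear Dynamics driven by the Trace Anomaly\\
in Inhomogeneous and FLRW Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the trace anomaly does not screen a positive cosmological
constant even when the conformal factor of the metric is inhomogeneous
and far from FLRW form. Suppose that the $\Box R$ term has the sign
that stabilises the classical de Sitter attractor and that the
cosmological constant is sufficiently far below the Planck scale. For
an everywhere expanding Universe we then prove that the root mean
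square of the local $H^{2}$ is asymptotically at least its value on
that attractor. This bound is sharp and independent of the quantum
state. For any coefficient of $\Box R$ we prove a local bound of the
same order of magnitude. In FLRW spacetimes we replace the linear
stability analysis by a global one: for any spatial curvature and any
matter that dilutes, a Universe that expands forever and without bound
converges to one of the two de Sitter solutions. In the flat case we
determine all other fates and give explicit basins of attraction.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The purpose of this paper is to extend the argument of Koksma and
Prokopec \cite{Koksma:2009,Koksma:2008jn} that the trace anomaly leaves
the cosmological constant problem unsolved. Their argument assumes
exact homogeneity and, once higher derivatives are kept, rests on
linearisation and numerical examples. We remove both restrictions.

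In semiclassical gravity the metric is sourced by the expectation value
of the renormalised stress-energy tensor. For conformal fields this
tensor is in general a nonlocal functional of the metric and depends on
the state. Its trace, the anomaly, is a local curvature polynomial and
is the same in every state \cite{Birrell:1982ix,Duff:1993wm}. Anything
that follows from the trace of the field equations alone therefore
holds in all states.

Antoniadis, Mazur and Mottola have proposed that the anomaly activates
the conformal factor of the metric, and that this degree of freedom
screens the cosmological constant
\cite{Antoniadis:1991fa,Antoniadis:2006wq}. The effective action
involved \cite{Riegert:1984kt} remains under active study
\cite{Mottola:2026}. In \cite{Koksma:2009,Koksma:2008jn} no screening
was found in flat Friedmann-Lema\^itre-Robertson-Walker (FLRW)
spacetimes containing a fluid with a constant equation of state. The
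effect of an \textit{inhomogeneous} conformal factor was explicitly
left open.

Existing results do not settle this question. Weinberg's no-go theorem
concerns constant field configurations \cite{Weinberg:1988cp}.
Inhomogeneous perturbations of de Sitter spacetime in the presence of
the anomaly have been analysed at linear order
\cite{Anderson:2009ci,Frob:2013ht}. In classical general relativity,
Wald's theorem \cite{Wald:1983ky} has a nonlinear inhomogeneous
counterpart due to Kleban and Senatore: for flat or open topology, some
region expands at least as fast as de Sitter spacetime
\cite{Kleban:2016sqm}. That proof needs the Einstein constraint and the
weak energy condition, which the quantum stress-energy tensor need not
obey. Indeed, curvature squared terms can invalidate Wald's theorem
\cite{Barrow:2005qv}.

We instead write the trace equation as a balance law for a current and
integrate it against functions of the conformal factor. This follows
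the test function method for nonlinear differential equations
\cite{Mitidieri:2001}. It yields our main result, a sharp lower bound
on the averaged expansion rate (Result~\ref{ResGlobal}), as well as a
local bound valid in every regularisation (Result~\ref{ResLocal}).
Neither assumes a symmetry or small perturbations, and to our knowledge
both are new.

The homogeneous equations have a long history in connection with
anomaly induced inflation
\cite{Fischetti:1979ue,Starobinsky:1980te,Anderson:1983nq,Vilenkin:1985md,Pelinson:2002ef},
and are still being explored \cite{Gottschalk:2021,Hirano:2026}. The
work closest to our section \ref{FLRW} is that of H\"ansel
\cite{Haensel:2019}, who studied phase portraits and Lyapunov stability
for conformal fields in flat FLRW spacetimes. We claim no novelty for
that special case. Results \ref{ResFLRW} and \ref{ResFlat} are global
statements that admit matter with a general equation of state and, in
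the first of them, any spatial curvature.

\section{The Dynamics of an Arbitrary Conformal Factor}
\label{Dynamics}

We use signature $(-,+,+,+)$, set $\hbar=1$ and take $\Lambda>0$. All
fields are smooth. In the notation of \cite{Koksma:2009}, the anomaly
is:
\begin{equation}\label{anomaly}
T_{\mathrm{Q}} = bF+b'\left(E-\frac{2}{3}\Box R\right)+b''\Box R\,.
\end{equation}
Here $F$ is the square of the Weyl tensor, $E$ is the Gauss-Bonnet
invariant, $b>0$, $b'<0$, and $b''$ depends on the regularisation. Let
$T_{\mathrm{M}}$ be the trace of all other sources, and define:
\begin{equation}\label{parameters}
\alpha=-16\pi G b'>0\,,\qquad
\beta=-8\pi G\left(b''-\frac{2}{3}b'\right),\qquad
\lambda=\frac{\Lambda}{3}\,,\qquad
\tau=-\frac{2\pi G}{3}T_{\mathrm{M}}\,.
\end{equation}
(The $\lambda$ of \cite{Koksma:2009} carries an extra factor $G$.) A
fluid with $\rho\geq 3p$ has $\tau\geq0$. The trace of the Einstein
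field equations, $R-4\Lambda=-8\pi G(T_{\mathrm{Q}}+T_{\mathrm{M}})$,
becomes:
\begin{equation}\label{trace}
\frac{R}{12}=\lambda+\tau-\frac{2\pi G}{3}bF+\frac{\alpha}{24}E
+\frac{\beta}{12}\Box R\,.
\end{equation}
For $\tau=0$, de Sitter spacetime with Hubble parameter $H$ solves
(\ref{trace}) when $P(H^{2})=0$, where:
\begin{equation}\label{roots}
P(Z)=\alpha Z^{2}-Z+\lambda\,,\qquad
H_{\mathrm{C,A}}^{2}=\frac{1\mp\sqrt{\Delta}}{2\alpha}\,,\qquad
\Delta=1-4\alpha\lambda\,.
\end{equation}
The smaller root $\HC^{2}\simeq\lambda$ is the classical attractor and
the larger root is the anomaly driven one. Linear analysis shows that
the classical attractor is stable for $\beta\geq0$ and unstable for
$\beta<0$ \cite{Pelinson:2002ef,Koksma:2008jn}.

Let us now write $g_{\mu\nu}=e^{2\sigma}\bar{g}_{\mu\nu}$, with
$\sigma(x)$ arbitrary. Bars refer to the fiducial metric
$\bar{g}_{\mu\nu}$, and $\sigma_{\mu}=\partial_{\mu}\sigma$. We define:
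\begin{equation}\label{variables}
Z=-g^{\mu\nu}\sigma_{\mu}\sigma_{\nu}\,,\qquad
z=-\frac{1}{2}\left(\Box\sigma+3Z\right),\qquad
w=e^{2\sigma}Z\,,\qquad
\varrho=\frac{1}{12}e^{-2\sigma}\bar{R}\,.
\end{equation}
In an FLRW spacetime with $\sigma=\ln a$ one has $Z=H^{2}$ and
$z=\dot{H}/2$. The standard conformal transformation laws are
$e^{4\sigma}F=\bar{F}$ and:
\begin{subequations}\label{conformal}
\begin{eqnarray}
e^{2\sigma}R&=&\bar{R}-6\bar{\Box}\sigma+6w\,,\\
e^{4\sigma}E&=&\bar{E}+8\bar{\nabla}^{\mu}\left[
\bar{G}_{\mu\nu}\bar{\nabla}^{\nu}\sigma
+(\bar{\Box}\sigma-w)\sigma_{\mu}+\frac{1}{2}\partial_{\mu}w\right],
\end{eqnarray}
\end{subequations}
where $\bar{G}_{\mu\nu}$ is the Einstein tensor. The second follows
from $E-F=8[(S^{\mu}{}_{\mu})^{2}-S_{\mu\nu}S^{\mu\nu}]$, where the
Schouten tensor transforms as
$S_{\mu\nu}=\bar{S}_{\mu\nu}-\bar{\nabla}_{\mu}\sigma_{\nu}
+\sigma_{\mu}\sigma_{\nu}+\frac{1}{2}w\bar{g}_{\mu\nu}$. For any
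covector $V_{\mu}$ we have
$\bar{\nabla}^{\mu}(e^{2\sigma}V_{\mu})=e^{4\sigma}\nabla^{\mu}V_{\mu}$.
Also $\bar{\Box}\sigma=-e^{2\sigma}(Z+2z)$. Hence:
\begin{equation}\label{RandE}
R=12(Z+z+\varrho)\,,\qquad
E=e^{-4\sigma}\bar{E}+8\nabla^{\mu}\left[\frac{1}{2}\partial_{\mu}Z
-(Z+2z)\sigma_{\mu}+\bar{G}_{\mu\nu}\nabla^{\nu}\sigma\right].
\end{equation}
We insert this in (\ref{trace}) and use $Z+z=-(\Box\sigma+Z)/2$ on the
left-hand side. The trace equation then takes the form of an exact
balance law:
\begin{equation}\label{balance}
\nabla^{\mu}J_{\mu}=-\left(\lambda+\frac{Z}{2}+\theta\right),
\end{equation}
where:
\begin{subequations}\label{current}
\begin{eqnarray}
J_{\mu}&=&\frac{1}{2}\sigma_{\mu}+\frac{\alpha}{6}\partial_{\mu}Z
-\frac{\alpha}{3}(Z+2z)\sigma_{\mu}+\beta\,\partial_{\mu}(Z+z)+j_{\mu}\,,\\
j_{\mu}&=&\frac{\alpha}{3}\bar{G}_{\mu\nu}\nabla^{\nu}\sigma
+\beta\,\partial_{\mu}\varrho\,,\\
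\theta&=&\tau-\varrho+e^{-4\sigma}\left(\frac{\alpha}{24}\bar{E}
-\frac{2\pi G}{3}b\bar{F}\right).
\end{eqnarray}
\end{subequations}
For a flat fiducial metric, $j_{\mu}=0$ and $\theta=\tau$. As a check,
$Z=\mathrm{constant}$ and $z=\tau=0$ then reduce (\ref{balance}) to
$P(Z)=0$.

\section{The Trace Anomaly in Inhomogeneous Spacetimes}
\label{Inhomogeneous}

This section uses equation (\ref{balance}) and no other field equation.
Its conclusions therefore hold for every quantum state. They also hold
for every configuration of the auxiliary scalar fields of
\cite{Antoniadis:2006wq}, whose stress-energy tensor has the anomalous
trace on shell. We first treat $\beta>0$, where a sharp bound is
available, and then arbitrary $\beta$.

\subsection{Case I: $b''<2b'/3$}

We make three assumptions.
\begin{enumerate}
\item[(a)] The Universe expands everywhere and without bound. That is,
spacetime is $[0,\infty)\times\Sigma$ with $\Sigma$ compact and without
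boundary, $\sigma$ is the coordinate on the first factor, and $Z>0$.
\end{enumerate}
We call $H=\sqrt{Z}$ the local Hubble parameter. The unit normal to the
slices of constant $\sigma$ is $n^{\mu}=-\nabla^{\mu}\sigma/H$, so
$H=n^{\mu}\sigma_{\mu}$ is the number of e-folds per unit proper time.
Let $\dd\bar{V}$ be the volume element that $\bar{g}_{\mu\nu}$ induces
on these slices. We average over the first $N$ e-folds as follows:
\begin{equation}\label{measure}
\dd m=e^{-3\sigma}\sqrt{-g}\,\dd^{4}x=\frac{\dd\sigma\,\dd\bar{V}}{H}\,,
\qquad M(N)=\int_{\sigma\leq N}\dd m\,,\qquad
\av{Y}=\frac{1}{M(N)}\int_{\sigma\leq N}Y\,\dd m\,.
\end{equation}
This is the average over proper time and comoving volume.
\begin{enumerate}
\item[(b)] The comoving volume $\int\dd\bar{V}$ of the slices is
bounded, and the Universe lives infinitely long on average:
$M(N)\to\infty$.
\item[(c)] The fiducial curvature redshifts away, and so does any
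negative part of $\tau$. That is, $\varrho$,
$n^{\mu}\partial_{\mu}\varrho$, $\bar{G}_{\mu\nu}n^{\mu}n^{\nu}$,
$e^{-4\sigma}\bar{E}$, $e^{-4\sigma}\bar{F}$ and $\min(\tau,0)$ tend to
zero uniformly as $\sigma\to\infty$.
\end{enumerate}
For a flat fiducial metric on $\mathbb{R}\times T^{3}$, the volume
bound and the curvature conditions are automatic. The curvature
conditions also hold for every spacetime with a smooth compact
spacelike conformal boundary $e^{-\sigma}=0$. The assumptions do not
presuppose acceleration: they admit, for instance, $a\propto t^{2/3}$,
as a screening mechanism would produce. They place no bound on the
curvature of $g_{\mu\nu}$.

\begin{result}\label{ResGlobal}
Let $\beta>0$ and $\Delta>0$, assume (a)--(c), and put:
\begin{equation}\label{kappa}
\kappa=\frac{3\alpha^{2}+4\alpha\beta+12\beta^{2}}{8\beta\sqrt{\Delta}}\,.
\end{equation}
If $H$ is bounded, then as $N\to\infty$:
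\begin{subequations}\label{main}
\begin{eqnarray}
\av{H^{2}}&\geq&\HC^{2}-\kappa\av{(H^{2}-\HC^{2})^{2}}-o(1)\,,
\label{main1}\\
\av{H^{4}}&\geq&\HC^{4}+\left(1-2\kappa\HC^{2}\right)
\av{(H^{2}-\HC^{2})^{2}}-o(1)\,.\label{main2}
\end{eqnarray}
\end{subequations}
If $2\kappa\HC^{2}<1$ then, whether or not $H$ is bounded:
\begin{equation}\label{main3}
\lim_{N\to\infty}\,\sup_{\sigma\geq N}H\;\geq\;\HC\,.
\end{equation}
Equality in (\ref{main3}) forces $H^{2}\to\HC^{2}$ and
$R\to12\HC^{2}$ in mean square with respect to $\av{\,\cdot\,}$.
\end{result}

The classical de Sitter solution saturates all three inequalities, so
the value $\HC$ cannot be improved. For $\beta$ comparable to $\alpha$,
the constant $\kappa$ is of the order of the Planck area. Inequality
(\ref{main1}) thus says that fluctuations can lower the mean of $H^{2}$
only by a Planck suppressed amount. Inequality (\ref{main2}) says that
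they can only \textit{raise} its root mean square. The condition
$2\kappa\HC^{2}<1$ is mild. For $b''=b'$ it reads $\alpha\lambda<7/64$,
which is met even for the nearly Planckian parameters used in
\cite{Koksma:2009}, where $\alpha\lambda\simeq0.015$.

Let us prove Result \ref{ResGlobal}. We may take $H$ bounded, as
otherwise (\ref{main3}) is trivial. Throughout, $C$ denotes constants
independent of $N$. By (\ref{variables}):
\begin{equation}\label{divergence}
\nabla^{\mu}\left(e^{-3\sigma}\sigma_{\mu}\right)=-2z\,e^{-3\sigma}\,.
\end{equation}
This has two consequences. First, the divergence theorem gives:
\begin{equation}\label{zaverage}
2\int_{\sigma\leq N}z\,\dd m=\int_{\sigma=N}H\,\dd\bar{V}
-\int_{\sigma=0}H\,\dd\bar{V}\,,
\end{equation}
which is bounded, so $\av{z}\to0$. Second, for any function $Y$ and any
$\psi(\sigma)$ of compact support in $(0,\infty)$, integration by parts
gives:
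\begin{equation}\label{parts}
\int\psi\,\nabla^{\mu}\sigma\,\partial_{\mu}Y\,\dd m
=\int Y\left(\psi'Z+2\psi z\right)\dd m\,.
\end{equation}

We now multiply (\ref{balance}) by $e^{-3\sigma}\chi(\sigma)$, where
$\chi$ has compact support in $(0,\infty)$, and integrate over
spacetime. With $\psi=3\chi-\chi'$ we obtain:
\begin{equation}
\int\left[\chi\left(\lambda+\frac{Z}{2}+\theta\right)
+\psi\,J_{\mu}\nabla^{\mu}\sigma\right]\dd m=0\,.
\end{equation}
From (\ref{current}):
\begin{equation}
J_{\mu}\nabla^{\mu}\sigma=-\frac{Z}{2}+\frac{\alpha}{3}Z(Z+2z)
+\nabla^{\mu}\sigma\,\partial_{\mu}Y-H\varepsilon\,,\qquad
Y=\left(\frac{\alpha}{6}+\beta\right)Z+\beta z\,,
\end{equation}
where $\varepsilon=n^{\mu}j_{\mu}$ tends to zero uniformly by (c).
Applying (\ref{parts}) to this $Y$, we arrive at the exact identity
$\int I\,\dd m=0$, with:
\begin{equation}\label{identity}
I=\chi\left(\lambda+\frac{Z}{2}+\theta\right)
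+\psi\left[2\beta z^{2}+(\alpha+2\beta)Zz+\frac{\alpha}{3}Z^{2}
-\frac{Z}{2}-H\varepsilon\right]
+\psi'Z\left[\left(\frac{\alpha}{6}+\beta\right)Z+\beta z\right].
\end{equation}
All derivatives of $\sigma$ beyond the second have disappeared. The
second derivatives enter only through $z$, and the term quadratic in
$z$ has the sign of $\beta$.

We choose $\chi$ to rise from $0$ to $1$ in a fixed way on $[0,1]$, to
equal $1$ on $[1,N]$, and to equal $\zeta(\sigma-N)^{4}$ for
$\sigma\geq N$. Here $\zeta$ is a fixed smooth non-increasing function,
equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The layer
$\sigma\leq1$ contributes a constant to $\int I\,\dd m$.

In the layer $N\leq\sigma\leq N+1$ we have $\chi'\leq0$, so that
$\psi\geq3\chi$ and $(\psi')^{2}\leq C\chi\leq C\psi$. For large $N$ the
first term in (\ref{identity}) is non-negative there, by (c). The terms
containing $z$ satisfy:
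\begin{equation}
\beta\psi z^{2}+(\alpha+2\beta)\psi Zz\geq-CZ^{2}\,,\qquad
\beta\psi z^{2}+\beta\psi'Zz\geq-CZ^{2}\,.
\end{equation}
Every remaining term contains a factor $H$, and $H$ is bounded. Hence
$I\geq-CH$ in this layer. Since $H\,\dd m=\dd\sigma\,\dd\bar{V}$,
assumption (b) shows that the layer contributes at least $-C$, however
small $H$ or large $z$ may become.

For $1\leq\sigma\leq N$ we have $\chi=1$ and $\psi=3$. We conclude:
\begin{equation}\label{bulk}
\int_{\sigma\leq N}\left[P(Z)+6\beta z^{2}+3(\alpha+2\beta)Zz
+\theta-3H\varepsilon\right]\dd m\leq C\,.
\end{equation}
Divide by $M(N)\to\infty$. By (c),
$\av{\theta-3H\varepsilon}\geq-o(1)$. Put $\delta=Z-\HC^{2}$, so that
$P(Z)=\alpha\delta^{2}-\sqrt{\Delta}\,\delta$. Because $\av{z}\to0$, we
may replace $Zz$ by $\delta z$. Therefore:
\begin{equation}\label{key}
\sqrt{\Delta}\av{\delta}\geq
\av{\alpha\delta^{2}+3(\alpha+2\beta)\,\delta z+6\beta z^{2}}-o(1)\,.
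\end{equation}
Completing the square in $z$ gives:
\begin{equation}\label{square}
\av{\delta}+\kappa\av{\delta^{2}}\geq\frac{6\beta}{\sqrt{\Delta}}
\av{\left(z+\frac{\alpha+2\beta}{4\beta}\,\delta\right)^{2}}-o(1)\,.
\end{equation}
This implies (\ref{main1}). Since
$H^{4}-\HC^{4}=\delta^{2}+2\HC^{2}\delta$, it also implies
(\ref{main2}).

Finally, let $2\kappa\HC^{2}<1$ and suppose that the left-hand side of
(\ref{main3}) is at most $\HC$. Then $\av{H^{4}}\leq\HC^{4}+o(1)$, and
(\ref{main2}) gives $\av{\delta^{2}}\to0$. This is impossible if the
left-hand side is strictly less than $\HC$, which proves (\ref{main3}).
In the case of equality, (\ref{square}) gives $\av{z^{2}}\to0$, and the
claim for $R$ follows from (\ref{RandE}). This completes the proof.

The borderline value $b''=2b'/3$ can be included. If $\beta=0$ and $z$
is bounded, then $I\geq-CH$ still holds in the last layer, so
(\ref{key}) remains valid. Suppose that
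$3\alpha\sup|z|<\sqrt{\Delta}$, which only requires the curvature to be
sufficiently sub-Planckian. If the left-hand side of (\ref{main3}) is
at most $\HC$, then $\av{\delta}=-\av{|\delta|}+o(1)$, and (\ref{key})
forces $\av{|\delta|}\to0$. Thus (\ref{main3}) holds in this case too.

\subsection{Case II: unrestricted value of $b''$}

For $\beta<0$ the term $6\beta z^{2}$ in (\ref{key}) has the wrong
sign. One might then hope that short wavelength ripples in $\sigma$,
with small amplitude but large curvature, cancel $\Lambda$. The next
result excludes this. It is local and needs none of the assumptions
(a)--(c).

\begin{result}\label{ResLocal}
Let $\beta$ be arbitrary. Let $\mathcal{B}$ be the unit ball of a
dimensionless coordinate chart in which $\bar{g}^{\mu\nu}$,
$\bar{g}_{\mu\nu}$, the derivatives of $\bar{g}_{\mu\nu}$ up to third
order, and $\partial_{\mu}\sigma$ are all bounded by $K$. Let
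$L=e^{\sigma(0)}$ be the physical size of $\mathcal{B}$, and suppose
that $\tau\geq-\lambda/2$ on $\mathcal{B}$. Then:
\begin{equation}\label{local}
\lambda\leq C_{K}\left(\frac{1}{L^{2}}
+\frac{\alpha+|\beta|+Gb}{L^{4}}\right),
\end{equation}
where the pure number $C_{K}$ depends only on $K$.
\end{result}

To prove this, we use
$e^{2\sigma}(Z+z)=(w-\bar{\Box}\sigma)/2$ and the identity
$\sigma_{\mu}\bar{\Box}\sigma=\bar{\nabla}^{\nu}(\sigma_{\mu}\sigma_{\nu})
+\frac{1}{2}\partial_{\mu}w$ to rewrite the current as:
\begin{eqnarray}\label{weakcurrent}
e^{2\sigma}J_{\mu}&=&\frac{1}{2}e^{2\sigma}\sigma_{\mu}
-\frac{\beta}{2}\partial_{\mu}\bar{\Box}\sigma
+\left(\beta+\frac{\alpha}{3}\right)\left[\partial_{\mu}w
+\bar{\nabla}^{\nu}(\sigma_{\mu}\sigma_{\nu})-w\sigma_{\mu}\right]
\nonumber\\
&&+\,\frac{\alpha}{3}\bar{G}_{\mu\nu}\bar{\nabla}^{\nu}\sigma
+\frac{\beta}{12}\left(\partial_{\mu}\bar{R}-2\bar{R}\sigma_{\mu}\right).
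\end{eqnarray}
Fix a smooth function $\varphi\geq0$, not identically zero, with
compact support in $\mathcal{B}$. Equation (\ref{balance}) gives:
\begin{equation}\label{weakform}
\int\varphi\,e^{4\sigma}\left(\lambda+\frac{Z}{2}+\theta\right)
\sqrt{-\bar{g}}\,\dd^{4}x
=\int e^{2\sigma}J_{\mu}\bar{\nabla}^{\mu}\varphi\,
\sqrt{-\bar{g}}\,\dd^{4}x\,.
\end{equation}
In (\ref{weakcurrent}), higher derivatives of $\sigma$ occur only
inside total derivatives. Moving these onto $\varphi$ leaves only first
derivatives of $\sigma$, which are bounded. Moreover, $e^{\sigma}/L$ is
bounded above and below on $\mathcal{B}$. The right-hand side of
(\ref{weakform}) is therefore $O(L^{2}+\alpha+|\beta|)$, with constants
depending only on $K$. On the left-hand side,
$e^{4\sigma}Z=e^{2\sigma}w=O(L^{2})$ and
$e^{4\sigma}(\theta-\tau)=O(L^{2}+\alpha+Gb)$. The remaining term,
containing $\lambda+\tau$, is at least a positive constant times
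$\lambda L^{4}$. This proves (\ref{local}).

If $\lambda(\alpha+|\beta|+Gb)\leq1$, inequality (\ref{local}) bounds
$L$ by a constant times $\lambda^{-1/2}$. A Universe that expands
slowly, at a rate $h$, contains balls of this kind with $L\sim1/h$.
Hence $h^{2}\gtrsim\lambda$. Second and higher derivatives of $\sigma$
were left completely free. In any regularisation, the conformal factor
can therefore reduce the effective cosmological constant by at most a
fixed numerical factor.

\section{The Trace Anomaly in FLRW Spacetimes}
\label{FLRW}

With homogeneity and isotropy we can prove convergence, for every
$b''$ and without truncating the anomaly. Let $k\in\{0,\pm1\}$ be the
spatial curvature, $q=k/a^{2}$ and $X=H^{2}+q$. The semiclassical
Friedmann equation is \cite{Starobinsky:1980te,Birrell:1982ix}:
\begin{equation}\label{Friedmann1}
X-\alpha X^{2}+\frac{\beta}{3}\left[H\dot{R}
-R\left(\frac{R}{12}-X\right)\right]=\lambda+r\,,\qquad
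r=\frac{8\pi G}{3}\rho\,.
\end{equation}
Here $\rho$ comprises the matter and the state dependent term,
proportional to $a^{-4}$, of the conformal fields. Multiplying by
$a^{4}$ and differentiating returns (\ref{trace}). Inserting
$R=6(\dot{H}+2H^{2}+q)$, we find:
\begin{equation}\label{Friedmann2}
\beta\left(2H\ddot{H}-\dot{H}^{2}+6H^{2}\dot{H}\right)
=\alpha H^{4}-uH^{2}+v\,,
\end{equation}
where:
\begin{equation}
u=1-2(\alpha+\beta)q\,,\qquad v=\lambda+r-q+(\alpha-\beta)q^{2}\,.
\end{equation}

\begin{result}\label{ResFLRW}
Let $\beta$ and $k$ be arbitrary. Suppose that a solution exists for
all $t\geq0$, with $H>0$, $a\to\infty$ and $\rho\to0$. Then
$\Delta\geq0$, and $H$ converges to $\HC$ or to $\HA$. For
$\beta\neq0$, also $\dot{H}\to0$.
\end{result}

No equation of state or energy condition is needed. The result excludes
slower expansion, persistent oscillations and unbounded growth of $H$
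in infinite time.

We have $u\to1$ and $v\to\lambda$. For $\beta=0$ the claim follows from
the continuity of the roots of the right-hand side of
(\ref{Friedmann2}). Let $\beta\neq0$. After discarding an initial
interval, $u$ is bounded and $v$ lies between two positive constants.
The first three steps below use only these two properties. We set
$f=\sqrt{H}$, a variant of the substitution in
\cite{Starobinsky:1980te}, and $y=\dot{f}+f^{3}$. Equation
(\ref{Friedmann2}) becomes:
\begin{equation}\label{oscillator}
\dot{y}=\ddot{f}+3f^{2}\dot{f}
=\frac{1}{a^{3}}\frac{\dd}{\dd t}\left(a^{3}\dot{f}\right)
=\frac{W}{\beta}\,,\qquad
W=\frac{\alpha f^{8}-uf^{4}+v}{4f^{3}}\,.
\end{equation}
There are positive constants $c$, $W_{0}$, $W_{1}$ and $f_{1}<f_{2}$
such that $W\geq cf^{-3}-W_{1}$ always, and $W\geq W_{0}$ whenever
$f\leq f_{1}$ or $f\geq f_{2}$.

\textit{Step 1: $\beta>0$ and $H$ unbounded.} Let the solution be
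defined on $[0,t_{+})$, with $t_{+}\leq\infty$. At some time $f>f_{2}$
and $\dot{f}>0$. From then on $a^{3}\dot{f}$ increases, so $H$
increases to infinity. The quantity
$x=\dot{H}/H^{2}=\dd\ln H/\dd\ln a$ is positive and obeys:
\begin{equation}\label{Riccati}
2\frac{\dd x}{\dd\ln a}=\frac{\alpha}{\beta}-6x-3x^{2}+O(H^{-2})\,.
\end{equation}
Hence $x$ is bounded, and $H\to\infty$ requires $a\to\infty$. By
(\ref{Riccati}), $x$ then tends to the positive zero $x_{*}$ of the
quadratic. Since $\dd(1/H)/\dd t=-x$, the time $t_{+}$ is finite and:
\begin{equation}\label{rip}
H\sim\frac{1}{x_{*}(t_{+}-t)}\,,\qquad
x_{*}=\sqrt{1+\frac{\alpha}{3\beta}}-1\,.
\end{equation}
A solution that exists forever therefore has bounded $H$.

\textit{Step 2: $\beta>0$ and $H$ bounded for all $t\geq0$.} The
integrals of $y$ over unit intervals are uniformly bounded, because $f$
is bounded. As $\dot{y}\geq-W_{1}/\beta$, we have for $t\geq1$:
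\begin{equation}
\int_{t-1}^{t}y\,\dd t'-\frac{W_{1}}{\beta}\;\leq\;y(t)\;\leq\;
\int_{t}^{t+1}y\,\dd t'+\frac{W_{1}}{\beta}\,.
\end{equation}
So $y$ is bounded, and $|\dot{f}|\leq C$. Integrating
$\beta\dot{y}\geq cf^{-3}-W_{1}$ now bounds
$\int_{t}^{t+1}f^{-3}\dd t'$ uniformly. This integral is at least
$\int_{0}^{1}[f(t)+Cs]^{-3}\dd s$, which diverges as $f(t)\to0$. Hence
$f$ is bounded away from zero.

\textit{Step 3: $\beta<0$ and $H>0$ for all $t\geq0$.} Suppose that
$f<f_{1}$ and $\dot{f}\leq0$ at some time. Then $a^{3}\dot{f}$ keeps
decreasing, $f$ stays below $f_{1}$, and $\dot{y}\leq-W_{0}/|\beta|$.
Since $\dot{f}\leq y$, the function $f$ would reach zero in finite
time. Hence $f\geq\min(f(0),f_{1})$. Together with
$\ddot{f}+3f^{2}\dot{f}\leq W_{1}/|\beta|$, this bounds $\dot{f}$ from
above. Thus $y$ is bounded above while $f\leq f_{2}$, and it decreases
while $f\geq f_{2}$. So $y\leq y_{0}$ at all times, and
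$\dot{f}\leq y_{0}-f^{3}$ bounds $f$ from above. Now $W$ is bounded,
and the damping term in (\ref{oscillator}) bounds $|\dot{f}|$.

\textit{Step 4: convergence.} For either sign of $\beta$, the pair
$(H,\dot{H})$ stays in a compact subset of
$(0,\infty)\times\mathbb{R}$. We adapt LaSalle's invariance argument.
Define:
\begin{equation}\label{energy}
\mathcal{E}=\beta\frac{\dot{H}^{2}}{H}+U(H)\,,\qquad
U(H)=H-\frac{\alpha}{3}H^{3}+\frac{\lambda}{H}\,.
\end{equation}
Using $U'(H)=-P(H^{2})/H^{2}$ and (\ref{Friedmann2}), we find:
\begin{equation}\label{dissipation}
\dot{\mathcal{E}}=-6\beta\dot{H}^{2}
+\dot{H}\left(1-u+\frac{v-\lambda}{H^{2}}\right)
=-6\beta\dot{H}^{2}+o(1)\,.
\end{equation}
For any $t_{n}\to\infty$, a subsequence of $H(t_{n}+\,\cdot\,)$
converges locally in $C^{1}$ to a solution of (\ref{Friedmann2}) with
$u=1$ and $v=\lambda$. Along such a limit solution
$\dot{\mathcal{E}}/\beta=-6\dot{H}^{2}$. If $\mathcal{E}/\beta$ never
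drops below its initial value, the limit solution is therefore an
equilibrium, with $P(H^{2})=0$. There are at most two equilibria.

Suppose that $\mathcal{E}/\beta$ did not converge. Choose $e_{1}<e_{2}$
strictly between its lower and upper limits, with $e_{1}$ not an
equilibrium value. There are then intervals $[t_{n},t_{n}']$, with
$t_{n}\to\infty$, on which $\mathcal{E}/\beta$ passes from $e_{1}$ to
$e_{2}$ while staying at or above $e_{1}$. By (\ref{dissipation}),
$t_{n}'-t_{n}\to\infty$. A limit solution thus starts at the level
$e_{1}$ and never drops below it, which is a contradiction. So
$\mathcal{E}$ converges, and every limit solution is an equilibrium.
The set of limit points of $(H,\dot{H})$ is non-empty and connected, so
it is a single equilibrium. This proves Result \ref{ResFLRW}.

It remains to ask which Universes do expand forever. We take $k=0$ and
let $r=r(a)\geq0$ be a non-increasing $C^{1}$ function that tends to
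zero. This covers any finite mixture of fluids with positive density
and $p/\rho=\mathrm{constant}>-1$. Now $u=1$ and $v=\lambda+r$, and
(\ref{dissipation}) gives:
\begin{equation}\label{Lyapunov}
\mathcal{L}\equiv\mathcal{E}+\frac{r}{H}\,,\qquad
\dot{\mathcal{L}}=-6\beta\dot{H}^{2}+\frac{\dot{r}}{H}\,.
\end{equation}

\begin{result}\label{ResFlat}
In this setting, let $\beta\neq0$ and $H(0)>0$. Either the Universe
expands forever and $H$ tends to $\HC$ or $\HA$, or it meets the
following fate in finite time: for $\beta>0$ the Big Rip singularity
(\ref{rip}), and for $\beta<0$ a halt of the expansion, $H\to0$. If
$\Delta<0$, the finite time fate always occurs. If $\Delta>0$, then:
\begin{enumerate}
\item[(i)] for $\beta>0$ and $\mathcal{L}(0)<U(\HA)$, we have $H\to\HC$
if $H(0)<\HA$, and a Big Rip if $H(0)>\HA$;
\item[(ii)] for $\beta<0$, $H(0)>\HC$ and
$\mathcal{L}(0)>U(\HC)+r(0)/\HC$, we have $H\to\HA$;
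\item[(iii)] for $\beta<0$, $H(0)<\HC$ and $\dot{H}(0)\leq0$, the
expansion halts.
\end{enumerate}
\end{result}

Let $[0,t_{+})$ be the maximal interval of existence with $H>0$. First
take $\beta>0$. If $H$ is unbounded, Step 1 applies. If $H$ is bounded,
$\mathcal{L}\leq\mathcal{L}(0)$ bounds $(\beta\dot{H}^{2}+\lambda)/H$.
Then $\dot{H}$ is bounded and $H$ stays away from zero. Hence
$t_{+}=\infty$ and $a\to\infty$, and Result \ref{ResFLRW} applies.

Now take $\beta<0$. If $t_{+}=\infty$, Step 3 keeps $H$ away from zero,
and Result \ref{ResFLRW} applies again. If $t_{+}<\infty$, then
$\dot{y}\leq W_{1}/|\beta|$ bounds $\dot{f}$ from above, so $f$ has a
finite limit at $t_{+}$. If this limit were positive, $W$ and $\dot{f}$
would be bounded and the solution would continue. Hence $H\to0$.

In case (i), $U(H)\leq\mathcal{L}\leq\mathcal{L}(0)<U(\HA)$. So $H$ can
neither cross nor approach $\HA$, which leaves one fate on each side.
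In case (ii), as long as $H\geq\HC$, the quantity $\mathcal{L}-r/\HC$
is non-decreasing by (\ref{Lyapunov}) and is at most $U(H)$. So $H$ can
neither cross nor approach $\HC$, and only $H\to\HA$ remains. In case
(iii), $W$ has a positive lower bound for $f\leq f_{1}$, for any
$f_{1}$ with $f(0)<f_{1}<\sqrt{\HC}$. The first argument of Step 3 then
shows that $t_{+}$ is finite. This proves Result \ref{ResFlat}.

The basin in (i) is large. Since
$U(\HA)=\frac{2}{3}\HA+\frac{4}{3}\lambda/\HA$, it contains all initial
data with:
\begin{equation}\label{basin}
0<H<\HA\,,\qquad
\beta\dot{H}^{2}+H^{2}+\lambda+r\leq\frac{2}{3}H\HA\,.
\end{equation}
For example, take $H^{2}\simeq\lambda+r$ and $\dot{H}=O(H^{2})$, as in
a classical Friedmann Universe, with $H\ll\HA$ and
$\beta H^{2}\lesssim1$. Such a Universe ends on the classical
attractor, however small $\Lambda$ is.

\section{Conclusion}

We have examined the effect of the trace anomaly on the cosmological
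constant without assuming homogeneity and without linearising. For
$b''<2b'/3$ and $2\kappa\HC^{2}<1$, an everywhere expanding Universe
obeys the sharp bounds (\ref{main}) and (\ref{main3}) in every quantum
state. For any $b''$, it obeys the local bound (\ref{local}). At the
semiclassical level, the inhomogeneous conformal factor left open in
\cite{Koksma:2009,Koksma:2008jn} therefore does \textit{not} solve the
cosmological constant problem.

In FLRW spacetimes, evolution towards one of the two de Sitter
solutions holds for all solutions that expand forever and without
bound, for any spatial curvature and any diluting matter. It does not
hold for all initial data. In the flat case the exceptions are exactly
the two finite time fates of Result \ref{ResFlat}.

Some questions remain open. Results \ref{ResGlobal} and \ref{ResLocal}
constrain inhomogeneous solutions, but do not establish their global
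existence or their pointwise convergence to de Sitter spacetime. Both
restrict the fiducial curvature, so they do not cover persistent
anisotropy of the kind found in \cite{Barrow:2005qv}. For $b''>2b'/3$
we have not obtained the sharp constant. Finally, we have treated
$\sigma$ as a classical field. Quantum fluctuations of the metric
itself, as considered in \cite{Antoniadis:1991fa}, lie outside the
semiclassical equations and hence outside our analysis.

\end{document}
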